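\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\LE}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Sudden quench of trapped mass-imbalanced fermions\\ at large particle number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An interaction quench of a two-component Fermi mixture in a one-dimensional harmonic trap is analyzed rigorously at large particle number. For $K$ mobile impurities in a sea of $N$ fermions, with any fixed masses and contact coupling $g$, the Loschmidt echo tends to one uniformly over all times. Its loss is asymptotically $K(K+1)g^2\ln N/(4\pi^2N)$, both at generic times and on time average. At multiples of half a trap period the loss is smaller by the factor $2(K+1)$, so a single impurity recovers exactly three quarters of it. A light impurity loses $\mu$ times more than a heavy one, where $\mu$ is the mass ratio. For very light impurities the limiting echo is found explicitly, and it decays exponentially only below a critical size of the sea. For balanced mixtures the echo tends to zero at generic times. Bounds valid at all times are obtained for the densities and the entanglement entropy.
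\end{abstract}

\section{Introduction}

Ultracold gases allow interactions to be switched on much faster than the atoms move. The Loschmidt echo, which is the probability of finding the system again in its initial state, then measures how stable that state is. In mixtures of two atomic species the answer depends on the masses as well as on the populations.

Nandy and Sowi\'nski \cite{NS} computed the echo of harmonically trapped mass-imbalanced mixtures of up to six fermions. They found that a heavy impurity is stable almost regardless of the mass ratio $\mu$, that a light impurity becomes less stable as $\mu$ or the number of heavy atoms grows, and that balanced mixtures lie between these cases.

Here we determine what becomes of these three findings in large systems. Our main result, Theorem~\ref{main}, gives the sharp asymptotics of the echo for any fixed number of impurities, with no restriction on the masses or on the sign and size of the coupling. It confirms the first finding and shows that a light impurity is more sensitive by exactly the factor $\mu$. It also shows that the trend with particle number reverses: a large sea stabilizes a light impurity too, for all times. Theorem~\ref{light} locates the reversal for very light impurities. Theorem~\ref{balanced} shows that balanced mixtures end up being the least stable.

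The closest earlier results concern Anderson's orthogonality catastrophe \cite{Anderson}. For a static impurity in a trap, Sindona et al.\ \cite{Sindona} evaluated the echo in a second-order cumulant expansion. In the same static model, Yegovtsev \cite{Yegovtsev} found from exact determinants that the ground-state overlap does not vanish with growing $N$ at fixed coupling (see also \cite{Fogarty}). For a mobile impurity in a uniform gas, the overlap exponent is known exactly at equal masses \cite{CZ,Orso}. Castella \cite{Castella} studied unequal masses perturbatively and numerically, and identified the suppression of backscattering by recoil. Recent dynamical work uses effective models \cite{Gap} or few-body numerics \cite{Becker}. On the rigorous side, Jeblick et al.\ \cite{Jeblick} proved that a particle with a smooth interaction decouples from a dense uniform Fermi gas for times up to a power of the density. The subtraction of a second-order recollision energy, which we also use, appears there. To our knowledge, neither an all-time stability theorem nor a sharp law for the echo and its revivals has been obtained for trapped mobile impurities.

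\section{The system studied}

There are $N$ fermions of one species (the sea) and $K$ of another (the impurities). In oscillator units of the sea the Hamiltonian is the quadratic form
\begin{equation}\label{model}
\sum_{n=1}^N\frac{-\partial_{x_n}^2+x_n^2}{2}
+\sum_{a=1}^K\Big(-\frac{\partial_{y_a}^2}{2M}+\frac{My_a^2}{2}\Big)
+g\sum_{n,a}\delta(x_n-y_a).
\end{equation}
Reference \cite{NS} measures the coupling, called $g_0$ here, in units of the lighter species. Thus
\begin{equation}\label{units}
(g,M)=(g_0,\mu)\ \text{ for heavy impurities},\qquad
(g,M)=(g_0\sqrt\mu,1/\mu)\ \text{ for light ones}.
\end{equation}
The initial state is the non-interacting ground state $\Omega=u_0\otimes\mathrm{FS}$, where $\mathrm{FS}$ is the filled sea. Unless stated otherwise, $g\ne0$, $M$ and $K$ are fixed and $N$ is large. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on fixed parameters. ``Negligible'' means $O(N^{-n})$ for every $n$.

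Let $T=T_I+T_S$ be the free excitation energy of the impurities and the sea. Its spectrum is $\{0,1,2,\dots\}$. We write $\|X\|_\lambda=\|(1+T/\lambda)^{1/2}X\|$. Let $c_j$ annihilate the oscillator orbital $\phi_j$ of the sea, and set $d_j=c_j$ for $j\ge N$ and $d_j=c_j^\dagger$ for $j<N$. Then $T_S=\sum_je_jd_j^\dagger d_j$ with $e_j=|j-N+\frac12|$. Define
\[
p(x)=\sum_{j\ge N}\phi_j(x)d_j,\quad h(x)=\sum_{j<N}\phi_j(x)d_j,\quad
\rho(x)=\sum_{j<N}\phi_j(x)^2,\quad k_F=\sqrt{2N}.
\]
Up to a constant, \eqref{model} equals
\begin{gather*}
H=T+U+W+\sigma,\qquad U=g\sum_a\big(\rho(y_a)-k_F/\pi\big),\\
W=D+B+B^\dagger=\sum_{i,j}F_{ij}:\!c_j^\dagger c_i\!:\,,\qquad F_{ij}=g\sum_a\phi_i(y_a)\phi_j(y_a),\\
D=g\sum_a(p^\dagger p-h^\dagger h)(y_a),\qquad B=g\sum_a h(y_a)p(y_a).
\end{gather*}
The bounded constant $\sigma$ is chosen in Lemma~\ref{self}. We always write $\ell=j-i$. A \emph{pair} means $i<N\le j$, so that $\ell=e_i+e_j$. The letter $L$ runs over $1,2,4,\dots$, and \emph{block} $L$ means $L\le|\ell|<2L$.

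The second-order energy shift stays of order one, like the level spacing, so the interaction cannot simply be treated as small. The four lemmas of this section deal with this.

\paragraph{Orbitals.}
We use the classical bound \cite{AW}
\begin{equation}\label{env}
\phi_j(x)^2\lesssim\big(|2j+1-x^2|+(2j+1)^{1/3}\big)^{-1/2}.
\end{equation}
With $A=|2N-x^2|+N^{1/3}$ and $\lambda\ge1$ we have
\begin{equation}\label{sums}
\sum_{e_j\le\lambda}\phi_j(x)^2\lesssim\frac{\lambda}{\sqrt{A+\lambda}},\qquad
\rho(x)\lesssim\min(\sqrt A,\sqrt N).
\end{equation}
Indeed, by \eqref{env} any $n$ consecutive terms sum to $O(\sqrt n)$, and for $\lambda<A/8$ each term is $O(A^{-1/2})$. The bound $\rho\lesssim\sqrt A$ follows from Mehler's formula, $\rho\le e^{\beta N-x^2\tanh(\beta/2)}(2\pi\sinh\beta)^{-1/2}$, at $\beta=1/A$. Consequently
\begin{equation}\label{block}
\Big(\sum_{\text{pairs in block }L}\phi_i(x)^2\phi_j(x)^2\Big)^{1/2}\lesssim
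\begin{cases}L\gamma_L,&|x|\le\sqrt N,\\ \beta_L,&\text{all }x,\end{cases}
\end{equation}
where $\gamma_L=\min(N^{-1/2},N^{1/4}L^{-3/4})$ and $\beta_L=(L\min(L,N))^{1/4}$. Note that
\begin{equation}\label{gam}
\sum_L\gamma_L\lesssim\frac{\ln N}{\sqrt N},\quad \sum_LL^{1/4}\gamma_L\lesssim N^{-1/4},\quad
\sum_LL^{1/2}\gamma_L\lesssim1,\quad \beta_L\gamma_L\le\sqrt{L/N}.
\end{equation}

For $x^2\le3n/2$ put $k_n=\sqrt{2n+1-x^2}$ and $S_n=\int_0^xk_n-n\pi/2$. Define $\chi$ by $k_n^{1/2}\phi_n-ik_n^{-1/2}\phi_n'=\sqrt{2/\pi}\,e^{iS_n}\chi$. The oscillator equation gives $\chi'=(k_n'/2k_n)e^{-2iS_n}\bar\chi$. Stirling's formula at $x=0$, Gr\"onwall's inequality and one integration by parts give $\chi=1+O(1/n)$ and $\chi'=O(n^{-1/2})$. In particular
\begin{equation}\label{wkb}
\phi_n=\sqrt{2/(\pi k_n)}\,\cos S_n+O(n^{-5/4}).
\end{equation}
The Christoffel--Darboux formula reads
\[
\sum_{j<n}\phi_j(x)\phi_j(x')=\frac{\phi_n(x)\phi_n'(x')-\phi_n'(x)\phi_n(x')}{2(x-x')}-\frac{\phi_n(x)\phi_n(x')}2 .
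\]
By the bounds on $\chi$, the first numerator is $\frac2\pi\sin(S_n(x)-S_n(x'))+O(|x-x'|/\sqrt n)$. Hence
\begin{gather}
\rho(x)=\pi^{-1}\sqrt{2N-x^2}+O(N^{-1/2})\qquad(|x|\le\sqrt N),\label{dens}\\
\sum_{j+1/2<E}\phi_j(x)\phi_j(x')=\frac{\sin(\sqrt{2E}(x-x'))}{\pi(x-x')}
+O\Big(\frac{1+x^2+x'^2}{\sqrt E}\Big).\label{sine}
\end{gather}
Equation \eqref{sine} holds for all $E>0$, $x$ and $x'$, because both kernels are $O(\sqrt E)$, which suffices when $1+x^2+x'^2\ge E/2$. With $\la y\ra^2=1+|y|^2$, it gives
\begin{equation}\label{U}
|U|\lesssim\min\big(\la y\ra^2/\sqrt N,\ \sqrt N\big).
\end{equation}

\begin{lemma}\label{form}
Uniformly in $x$, $M$ and $\lambda\ge1$,
\[
\|p(x)X\|+\|h(x)X\|\lesssim\lambda^{1/4}\|(1+T_S/\lambda)^{1/2}X\|,\quad
\|BX\|\lesssim\|T_S^{1/2}X\|,\quad \sum_{\rm pairs}\frac{F_{ij}^2}{\ell}\lesssim1 .
\]
The first bound also holds with $p,h$ restricted to any set of modes.
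\end{lemma}

\begin{proof}
By \eqref{sums}, the modes with $e_j\le\lambda$ give a fermionic operator of norm $O(\lambda^{1/4})$. For the other modes use Cauchy--Schwarz and $\sum_{e_j>\lambda}\phi_j^2/e_j\lesssim\lambda^{-1/2}$.

Next group the pairs by $L/2\le\max(e_i,e_j)<L$. Let $s_L$ be the sum of $\phi_i^2\phi_j^2$ over pairs with $e_i,e_j\le L$. By \eqref{sums}, $s_L/L\lesssim\min(L/A,\sqrt{A/L})$, so $\sum_Ls_L/L\lesssim1$. This proves the third bound. Each group in $hp$ is a sum of two products in which one factor contains only modes with $L/2\le e<L$. Let $\mathcal N_L$ count the excitations of these modes. Bounding the other factor by its norm gives $\|hpX\|\lesssim\sum_Ls_L^{1/2}\|\mathcal N_L^{1/2}X\|$. Now use Cauchy--Schwarz and $\sum_LL\mathcal N_L\le2T_S$.
\end{proof}

Taking $\lambda$ large and using \eqref{U}, we obtain
\begin{equation}\label{HT}
\pm W\le T_S/4+C,\qquad T/2-C\le H\le2T+C .
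\end{equation}
In particular $H$ has discrete spectrum.

\paragraph{The recollision energy.}
Fix $0<\varepsilon<1/10$ and set $\Lambda=N^{1-\varepsilon}$. A normalized state with $T_I\le\Lambda$ obeys $\|\la y\ra^nu\|\lesssim\Lambda^{n/2}$ for every $n$, so it is negligible where some $|y_a|>\sqrt N/4$. The operator
\[
\Gamma=\sum_{\rm pairs}F_{ij}(T_I+\ell)^{-1}F_{ij}
\]
is uniformly bounded by Lemma~\ref{form}. On slow impurities it is almost a number.

\begin{lemma}\label{self}
There is a bounded real sequence $\sigma=\sigma_N$ such that $\|(\Gamma-\sigma)u\|\lesssim\sqrt{\lambda/N}$ for every normalized impurity state $u$ in the spectral subspace $T_I\le\lambda$, where $1\le\lambda\le\Lambda$.
\end{lemma}

\begin{proof}
Write the resolvent as $\int_0^\infty e^{-\tau(T_I+\ell)}d\tau$. By \eqref{block} and Cauchy--Schwarz, the range $\tau>1$ contributes $O(\sum_Le^{-L}\beta_L\gamma_L)=O(N^{-1/2})$. For $\tau\le1$ the integrand has the kernel
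\[
g^2e^{-\tau T_I}(y,y')\sum_{a,b}(\mathcal G^+_\tau\mathcal G^-_\tau)(y_a,y_b'),\qquad
\mathcal G^\pm_\tau(x,x')=\sum e^{-\tau e_j}\phi_j(x)\phi_j(x').
\]
The last sum is over $j\ge N$ for $+$ and over $j<N$ for $-$. The uniform-gas analogues are $\bar{\mathcal G}_\tau^\pm(x)=\pi^{-1}\int e^{-\tau|k^2/2-N|}\cos(kx)\,dk$, integrated over $k>k_F$ and $0<k<k_F$ respectively. Integrating \eqref{sine} by parts in $E$ gives
\[
|\mathcal G^\pm_\tau(x,x')-\bar{\mathcal G}^\pm_\tau(x-x')|\lesssim(1+x^2+x'^2)/\sqrt N .
\]
Put $r_\tau=\sqrt\tau+\tau\sqrt N$. The exponential is monotone on each range of $k$, so $|\bar{\mathcal G}^\pm_\tau(x)|\lesssim(|x|+r_\tau)^{-1}$. Also $|\bar{\mathcal G}_\tau^-|\lesssim\sqrt N$. By \eqref{sums}, $|\mathcal G_\tau^\pm|\lesssim1/r_\tau$ for $|x|,|x'|\le\sqrt N$, and $|\mathcal G^+_\tau\mathcal G_\tau^-|\lesssim\sqrt{N/\tau}$ everywhere.

Let $Q_\tau$ be the free heat kernel for mass $M$. By the Feynman--Kac formula, $e^{-\tau T_I}(y,y')$ is $O(Q_\tau)$ and differs from $Q_\tau$ by $O(\tau(\la y\ra^2+\la y'\ra^2)Q_\tau)$. Convolution with $Q_\tau$ preserves polynomial weights, so coordinates beyond $\sqrt N$ contribute negligibly. Replace successively $\mathcal G^\pm$ by $\bar{\mathcal G}^\pm$, $e^{-\tau T_I}$ by $Q_\tau$, and $u(y')$ by $u(y)$. The three errors are of order
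\[
\frac\lambda{\sqrt N}\int_0^1\frac{d\tau}{r_\tau}\lesssim\frac{\lambda\ln N}N,\qquad
\lambda\int_0^1\frac{\tau\,d\tau}{r_\tau^2}\lesssim\frac{\lambda\ln N}N,\qquad
\sqrt\lambda\int_0^1\frac{\sqrt\tau\,d\tau}{r_\tau^2}\lesssim\sqrt{\frac\lambda N}.
\]
What remains is multiplication by $g^2\sum_{a,b}s(y_a-y_b)$, with $s=\int_0^1Q_\tau*(\bar{\mathcal G}_\tau^+\bar{\mathcal G}_\tau^-)\,d\tau$. The bounds above give $|s(0)|\lesssim1$. Since $Q_\tau$ has width $O(r_\tau)$, they also give
\[
|s(x)|\lesssim\int_0^1\frac{d\tau}{(|x|+r_\tau)^2}\lesssim\frac1{\sqrt N|x|}.
\]
By antisymmetry, Hardy's inequality $\|u/(y_a-y_b)\|\lesssim\|\nabla u\|\lesssim\sqrt\lambda$ applies for $a\neq b$. The lemma follows with $\sigma=g^2Ks(0)$.
\end{proof}

\paragraph{Dressed states.}
The next construction is a first-order Schrieffer--Wolff transformation \cite{SW} with the resonances cut out. Fix $n_0$, and let $\mathcal V$ be the space of states with $T\le\Lambda$ and at most $n_0$ particle--hole pairs.

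\begin{lemma}\label{dress}
There is a linear map $J=1-G$ on $\mathcal V$ such that, uniformly in normalized $\Phi\in\mathcal V$,
\begin{gather}
\|G\Phi\|\lesssim\frac{\ln N}{\sqrt N},\qquad \|G\Phi\|_1\lesssim1,\qquad
\|p(y_a)G\Phi\|+\|h(y_a)G\Phi\|\lesssim N^{-1/4},\label{G1}\\
\|(BG-\sigma)\Phi\|=o(1),\label{G2}\\
|\la X,(HJ-JT-U)\Phi\ra|\le o(1)\,\|X\|_\Lambda\quad\text{for all $X$ in the form domain}.\label{G3}
\end{gather}
\end{lemma}

\begin{proof}
Take a smooth even $\vartheta$ with $0\le\vartheta\le1$, equal to one on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. Obtain $\tilde F_{ij}$ and $\tilde W$ by inserting $\vartheta(y_a/\sqrt N)$ into the sum over $a$. For impurity operators write $\Delta f=[T_I,f]$, so that $e^{it\Delta}f=e^{itT_I}fe^{-itT_I}$. Define
\[
G=\sum_{i\ne j}R_{ij}c_j^\dagger c_i,\qquad
R_{ij}=\frac{1-\vartheta(1+\Delta/\ell)}{\ell+\Delta}\,\tilde F_{ij}=\int m_\ell(t)\,e^{it\Delta}\tilde F_{ij}\,dt .
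\]
The Fourier transform of $(1-\vartheta(x))/x$ is bounded and decays rapidly, so $|m_\ell(t)|\lesssim(1+|\ell t|)^{-2}$. By construction
\[
[T,G]=\tilde W-W_{\rm res},\qquad W_{\rm res}=\sum_{i,j}Y_{ij}:\!c_j^\dagger c_i\!:\,,
\]
where $Y_{jj}=\tilde F_{jj}$ and otherwise $Y_{ij}=\vartheta(1+\Delta/\ell)\tilde F_{ij}$. On states with boundedly many pairs, Cauchy--Schwarz bounds any such bilinear by a constant times $(\sum\|Y_{ij}\|^2)^{1/2}$. We call this the square-sum bound.

\emph{Size of $G$.} For weights $|w_{ij}|\le1$ in block $L$, the operator $\sum w_{ij}\tilde F_{ij}c_j^\dagger c_i$ has norm $O(L\gamma_L)$ on $\mathcal V$. To see this, fix $y$. For the terms that create or destroy a pair, use \eqref{block} and the square-sum bound. The other terms move an excitation that initially has $e\le\Lambda$. If $L>\Lambda$, use \eqref{sums} and the square-sum bound. If $L\le\Lambda$, their matrix has $O(L)$ entries of size $O(N^{-1/2})$ in each row and column, and Schur's test applies.

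Integrating over $t$, the part $G_L$ of $G$ in block $L$ satisfies $\|G_L\Phi\|\lesssim\gamma_L$. The same argument for $[T,G_L]$ gives $\|TG_L\Phi\|\lesssim(\Lambda+L)\gamma_L$. Moreover $G_L\Phi$ has $T_S\le\Lambda+2L$. Lemma~\ref{form} with $\lambda=\Lambda+2L$ and \eqref{gam} now give \eqref{G1}.

\emph{Resonances.} On $\mathcal V$, only terms with $|\ell|\le2\Lambda$ and $e_i,e_j\le3\Lambda$ contribute to $W_{\rm res}$, and they end in $T_I\le3\Lambda$. By \eqref{wkb}, $\tilde F_{ij}$ is then, up to $O(N^{-3/2})$, a sum of functions $f=a\,e^{i(\pm S_j\pm S_i)}$ of one coordinate, with $a^{(k)}=O(N^{-(k+1)/2})$. Let $P$ project onto $T_I\le\Lambda$.

For equal signs the phase has derivative of size $\sqrt N$. Integrating by parts $n$ times bounds the matrix elements of $f$ between the two energy ranges by $O(N^{-1/2}(\Lambda/N)^{n/2})$.

For opposite signs, $f^{(k)}=O(N^{-1/2}(|\ell|/\sqrt N)^k)$. The oscillator evolves Weyl symbols by rotation. Hence $\Delta^nf$ is a sum over $k\le n$ of Weyl-ordered products of $f^{(k)}$ with polynomials of degree $k$ in $y$ and $\partial_y$. Since $|\ell|/\sqrt N\lesssim\sqrt\Lambda$,
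\[
\|(\Delta^nf)P\|\lesssim N^{-1/2}\big(1+|\ell|\sqrt{\Lambda/N}\big)^n .
\]
The Fourier transform of $x^{-n}\vartheta(1+x/\ell)$ has $L^1$ norm $O(|\ell|^{-n})$.

Choosing $n$ large, we find in both cases $\|Y_{ij}P\|\lesssim N^{-1/2}(1+|\ell|)^{-1}$. The square-sum bound gives $\|W_{\rm res}\Phi\|\lesssim\sqrt{\Lambda/N}$.

\emph{Recollisions.} Split $B=B'+B''$, where $B''$ contains the pairs with $e_i,e_j>\Lambda$. Each product in $B'$ has a factor of norm $O(\Lambda^{1/4})$, so the proof of \eqref{G1} gives $\|B'G\Phi\|\lesssim(\Lambda/N)^{1/4}$. The state $\Phi$ has no excitation above $\Lambda$. Therefore $B''G\Phi=\sum F_{ij}R_{ij}\Phi$, summed over the pairs of $B''$. For these pairs $\ell>2\Lambda$, so on $\mathcal V$
\[
R_{ij}=(T_I+\ell)^{-1}(\tilde F_{ij}+R_{ij}T_I).
\]
By Cauchy--Schwarz in each block, the second term contributes $O(\sum_{L\ge\Lambda}\beta_L\gamma_L\Lambda/L)=O(\sqrt{\Lambda/N})$. Restoring the pairs of $B'$ in the first term costs $O(\sum_L(L\Lambda)^{1/4}\gamma_L)=O((\Lambda/N)^{1/4})$. Removing the spatial cutoff is negligible. Thus $BG\Phi=\Gamma\Phi+o(1)$, and Lemma~\ref{self} gives \eqref{G2}.

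Finally,
\[
HJ-JT-U=(W-\tilde W)+W_{\rm res}+(\sigma-BG)-DG-(U+B^\dagger+\sigma)G .
\]
The first term is negligible, and the next two have been treated. By Lemma~\ref{form} and \eqref{G1}, the term $DG$ contributes $O((\Lambda/N)^{1/4})\|X\|_\Lambda$. By Lemma~\ref{form} and \eqref{U}, $\|(U+B+\sigma)X\|\lesssim\sqrt\Lambda\|X\|_\Lambda$, so the last term contributes $O(\sqrt{\Lambda/N}\ln N)\|X\|_\Lambda$. This proves \eqref{G3}.
\end{proof}

\paragraph{The interacting ground state.}
Put $\eta=\sqrt{\ln N/N}$ and $\Phi_1=T^{-1}B^\dagger\Omega$.

\begin{lemma}\label{ground}
For large $N$, $H$ has a simple ground state $\Psi$, its energy is $E_0=O(\eta)$, and all other eigenvalues exceed $1/2$. The component $\xi$ of $\Omega$ orthogonal to $\Psi$ satisfies $\|\xi-\Phi_1\|=o(\eta)$.
\end{lemma}

\begin{proof}
Equation \eqref{env} implies $\phi_j(x)^2\lesssim\la x\ra(1+j)^{-1/2}$. One commutator gives $\|\la y\ra(T_I+\ell)^{-1}\la y\ra^{-1}\|\lesssim1/\ell$. Hence the mutually orthogonal blocks of $\Phi_1$ satisfy
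\begin{equation}\label{P1}
\|\la y\ra\Phi_{1,L}\|\lesssim\gamma_L .
\end{equation}
It follows that $\|\Phi_1\|\lesssim\eta$. By Lemma~\ref{form}, also $\|\Phi_1\|_1\lesssim1$ and $\|\la y\ra p\Phi_1\|+\|\la y\ra h\Phi_1\|\lesssim N^{-1/4}$. Since $\sum_j(1+j)^{-1/2}/e_j\lesssim\ln N/\sqrt N$,
\begin{equation}\label{DP}
|\la X,D\Phi_1\ra|\lesssim N^{-1/4}\sum_a\big(\|\la y\ra^{-1}p(y_a)X\|+\|\la y\ra^{-1}h(y_a)X\|\big)\lesssim\eta\|X\|_1 .
\end{equation}
For $\Theta=\Omega-\Phi_1$ we have
\begin{equation}\label{res}
H\Theta=\big[U\Omega+(\sigma-\Gamma)\Omega-U\Phi_1\big]-D\Phi_1-(B^\dagger+\sigma)\Phi_1 .
\end{equation}
By \eqref{U} and Lemma~\ref{self}, the bracket pairs with $X$ to $O(N^{-1/2})\|X\|_1$. Altogether $|\la X,H\Theta\ra|\lesssim\eta\|X\|_1$. In particular $E_0\le C\eta$.

Fix $k\ge1$ and let $\Phi$ be normalized with $T\Phi=k\Phi$. Lemma~\ref{dress} with $n_0=k$, together with \eqref{U}, gives
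\begin{equation}\label{quasi}
\la X,HJ\Phi\ra=k\la X,\Phi\ra+o(1)\|X\|_1 .
\end{equation}
Let $X$ be a normalized eigenvector with eigenvalue at most $1/2$. Then $\|X\|_1\lesssim1$ by \eqref{HT}. By \eqref{quasi} its weight on each level $k\ge1$ tends to zero, while its weight above level $k_0$ is $O(1/k_0)$. So $X=\Omega+o(1)$ up to a phase. Two orthogonal vectors cannot both have this property. This proves simplicity and the gap, and $E_0\la\Psi,\Theta\ra=\la\Psi,H\Theta\ra$ gives $E_0=O(\eta)$.

Let $\zeta$ be the component of $\Theta$ orthogonal to $\Psi$. The gap and \eqref{HT} give $\|\zeta\|_1^2\lesssim\la\zeta,H\zeta\ra=\la\zeta,H\Theta\ra$, so $\|\zeta\|_1\lesssim\eta$. For $\Phi$ as above, \eqref{quasi} yields
\[
k\la\Phi,\zeta\ra=\la J\Phi,H\Theta\ra-\la J\Phi,\Psi\ra\la\Psi,H\Theta\ra+o(\eta).
\]
The middle term is $o(\eta)$. In the first term insert \eqref{res}. For fixed $k$ we have $\|p\Phi\|+\|h\Phi\|\lesssim N^{-1/4}$ and $\|B\Phi\|\lesssim N^{-1/2}$. By \eqref{G1} and the first inequality of \eqref{DP}, the bracket and $D\Phi_1$ contribute $O(N^{-1/2})=o(\eta)$. The remainder is at most $\|(B+\sigma)J\Phi\|\,\|\Phi_1\|=o(\eta)$ by \eqref{G2}. Also $\la\Omega,\zeta\ra=\la\Omega-\Psi,\zeta\ra=o(\eta)$.

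Thus $\|\zeta\|^2\le o(\eta^2)+C\eta^2/k_0$ for every $k_0$, which means $\|\zeta\|=o(\eta)$. Finally, $\xi=\zeta+\Phi_1-\la\Psi-\Omega,\Phi_1\ra\Psi=\Phi_1+o(\eta)$.
\end{proof}

\section{Loschmidt echo}

The echo is $\LE(t)=|\la\Omega,e^{-iHt}\Omega\ra|^2$, and $\overline\LE$ is its infinite-time average. The trap period is $2\pi$. We write $Z=|\la\Psi,\Omega\ra|^2$.

\begin{theorem}\label{main}
Fix $K\ge1$, $M>0$ and $g\ne0$, and put $\delta_N=g^2\ln N/(4\pi^2N)$. As $N\to\infty$,
\begin{gather}
1-Z\sim\tfrac12K(K+1)\,\delta_N,\qquad 1-\overline\LE\sim K(K+1)\,\delta_N,\label{T1}\\
\sup_{t\in\mathbb R}\big(1-\LE(t)\big)\le\big(2K(K+1)+o(1)\big)\,\delta_N .\label{T2}
\end{gather}
For each fixed $t>0$,
\begin{equation}\label{T3}
\lim_{N\to\infty}\frac{1-\LE(t)}{\delta_N}=
\begin{cases}K(K+1),&t\notin\pi\mathbb Z,\\ K/2,&t\in\pi\mathbb Z.\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
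The spectral decomposition gives
\[
e^{iE_0t}\la\Omega,e^{-iHt}\Omega\ra=Z+\la\xi,e^{-i(H-E_0)t}\xi\ra,\qquad 1-Z=\|\xi\|^2 .
\]
Hence $1-\LE(t)\le4(1-Z)$ for all $t$, and $Z^2\le\overline\LE\le Z^2+(1-Z)^2$. For fixed $t$, Lemma~\ref{ground} gives
\begin{equation}\label{reduce}
1-\LE(t)=2\|\Phi_1\|^2-2\,\mathrm{Re}\la\Phi_1,e^{-iHt}\Phi_1\ra+o(\eta^2).
\end{equation}
It remains to evaluate the last inner product, including at $t=0$.

\emph{The emitted state.} For a pair with $\ell\le\Lambda/2$ put
\[
q=\sqrt{2j+1}-\sqrt{2i+1}\asymp\ell/\sqrt N,\qquad v_{ij}=\sum_a\cos(qy_a-\ell\pi/2)\,u_0 .
\]
By \eqref{wkb}, $F_{ij}u_0=\frac g{\pi k_F}(v_{ij}+w_{ij}+o(1))$ uniformly in norm. The backscattering term $w_{ij}$ has the same form as $v_{ij}$, with wave number $\sqrt{2j+1}+\sqrt{2i+1}$. One integration by parts shows that its component with $T_I\le\sqrt{\Lambda N}$ is $o(1)$. Hence $\ell(T_I+\ell)^{-1}w_{ij}=o(1)$.

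The identity $\la fu_0,T_Ifu_0\ra=\|u_0\nabla f\|^2/2M$ gives $\|T_I^{1/2}v_{ij}\|\lesssim q$. So $\ell(T_I+\ell)^{-1}v_{ij}-v_{ij}=O(q/\sqrt\ell)=o(1)$. Since $q^2\lesssim\Lambda N^{-\varepsilon}$, the vector $v_{ij}$ differs negligibly from its projection $\hat v_{ij}$ onto $T_I\le\Lambda/2$.

Set $\bar U(x)=\frac g\pi(\sqrt{2N-x^2}-k_F)$ and $\alpha_t(q)=\int_0^t\bar U(qM^{-1}\sin s)\,ds$. Define
\[
\Phi(t)=\frac g{\pi k_F}\sum_{\text{pairs},\ \ell\le\Lambda/2}\frac{e^{-i\alpha_t(q)}}\ell\,
e^{-itT}\big(\hat v_{ij}\otimes c_j^\dagger c_i\,\mathrm{FS}\big)\in\mathcal V .
\]
The terms are orthogonal, and there are $\ell$ pairs for each $\ell$. Using \eqref{P1} for the omitted pairs, we get
\begin{equation}\label{trunc}
\|\Phi_1-\Phi(0)\|^2\le(C\varepsilon+o(1))\,\eta^2,
\end{equation}
with $C$ independent of $\varepsilon$.

\emph{Its evolution.} The modulus of $e^{-itT_I}e^{\pm iqy_a}u_0$ is $|u_0|$ translated by $\pm qM^{-1}\sin t$ in $y_a$. By \eqref{dens}, $U$ acts on this vector as the number $\bar U(qM^{-1}\sin t)$, up to $O((1+q)/\sqrt N)=o(1)$. Therefore $i\partial_t\Phi=T\Phi+\Phi'$, where $\|\Phi'-U\Phi\|=o(\eta)$ and $\|\Phi'\|\lesssim\eta\Lambda/\sqrt N$. It follows that
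\[
(i\partial_t-H)J\Phi=-(HJ-JT-U)\Phi+(\Phi'-U\Phi)-G\Phi' .
\]
Pair this identity at time $s$ with $X=e^{iH(t-s)}\Phi(0)$, for which $\|X\|_\Lambda\lesssim\eta$ by \eqref{HT}. By Lemma~\ref{dress} the result is $o(\eta^2)$. Integrating over $s\in[0,t]$ gives
\begin{equation}\label{corr}
\la\Phi(0),e^{-iHt}\Phi(0)\ra=\frac{g^2}{2\pi^2N}\sum_{\text{pairs},\ \ell\le\Lambda/2}
\frac{e^{-i\alpha_t(q)}}{\ell^2}\,C_{ij}(t)+o(\eta^2),
\end{equation}
where $C_{ij}(t)=e^{-i\ell t}\la v_{ij},e^{-itT_I}v_{ij}\ra$.

\emph{Three ranges of pair energy.} For $\ell\le N^{1/2-\varepsilon}$ we have $q\to0$. Then $C_{ij}=K^2e^{-i\ell t}+o(1)$ for even $\ell$, and $C_{ij}=o(1)$ for odd $\ell$. The sum of $e^{-i\ell t}/\ell$ over even $\ell$ is bounded unless $t\in\pi\mathbb Z$.

For $\ell\ge N^{1/2+\varepsilon}$ we have $q\to\infty$. If $t\notin\pi\mathbb Z$, the translation described above gives $C_{ij}\to0$. If $t\in\pi\mathbb Z$, then $C_{ij}=\|v_{ij}\|^2$, because $v_{ij}$ has parity $(-1)^\ell$ relative to $u_0$. This norm squared tends to $K/2$ by the Riemann--Lebesgue lemma.

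The phase $\alpha_t(q)=O(\ell^2N^{-3/2})$ tends to zero for $\ell\le N^{3/4-\varepsilon}$. For $\ell\ge N^{3/4+\varepsilon}$ and $t>0$, regard it as a function of $j$ at fixed $i$. From the formula for $\bar U$,
\[
|\partial_j\alpha_t|\asymp\ell N^{-3/2}=o(1),\qquad |\partial_j^2\alpha_t|\lesssim N^{-3/2}.
\]
Summation by parts bounds the sum of $e^{-i\alpha_t}$ over any interval of $j$ within block $L$ by $O(N^{3/2}/L)$. There are $O(L)$ values of $i$. So the block adds $O(N^{3/2}/L^2)$ to $\sum\ell^{-2}e^{-i\alpha_t}$, and these bounds sum to $o(1)$.

The two remaining transition ranges contribute $O(\varepsilon\eta^2)$. Up to $O(\varepsilon)+o(1)$, the contributions to \eqref{corr} in units of $\delta_N$ are therefore
\[
\begin{array}{c|ccc}
&\ell<N^{1/2}&N^{1/2}<\ell<N^{3/4}&N^{3/4}<\ell<N\\\hline
t=0&K^2/2&K/4&K/4\\
t=\pi,2\pi,\dots&K^2/2&K/4&0\\
t\notin\pi\mathbb Z&0&0&0
\end{array}
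\]
By \eqref{trunc} we may replace $\Phi(0)$ by $\Phi_1$, letting $\varepsilon\to0$ after $N\to\infty$. The first row and Lemma~\ref{ground} give \eqref{T1} and \eqref{T2}. Inserting all three rows into \eqref{reduce} gives \eqref{T3}.
\end{proof}

The impurity mass drops out of these formulas. By \eqref{units}, the leading loss of heavy impurities is independent of $\mu$, and that of light impurities is $\mu$ times larger. Both tend to zero, and \eqref{T1} shows that the all-time bound \eqref{T2} is optimal within a factor of two.

For $K=1$, the coefficient of $\ln N$ in $1-Z$ agrees with the known uniform-gas exponent $2\delta_F^2/\pi^2$ at small phase shift $\delta_F=g/2k_F$ \cite{CZ,Orso}. The incomplete revival is an effect of the trap. Second-order perturbation theory in $g$ predicts no loss at $t=\pi$, since the interaction connects $\Omega$ only to even levels of $T$. However, an impurity that has emitted a pair with $\ell\gg N^{3/4}$ recoils far enough to collect a large phase from the curved density of the sea. For $K=1$ such events carry one quarter of the lost weight.

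We now turn to two regimes in which stability fails. Both proofs use Heisenberg equations for sums of squared coordinates and for the generator of overall dilations. These are valid for contact forces. The corresponding unitary groups preserve the form domain and change the form smoothly, so the equations hold between eigenvectors and extend by density.

\begin{theorem}\label{light}
Fix $K$ and $g\neq0$. Let $N\to\infty$ and $M\to0$ with $g/(\pi Mk_F)\to\kappa\in\mathbb R$. Then for each $t$,
\begin{equation}\label{T4}
\LE(t)\to\Big[1+\frac{\kappa^2}{4}\,\frac{\sin^2\nu t}{\nu^2}\Big]^{-K^2/2},\qquad \nu^2=1-\kappa,
\end{equation}
where the formula is continued analytically for $\kappa\ge1$.
\end{theorem}

\begin{proof}
In the coordinates $z=\sqrt My$, the operator $T_I$ is independent of $M$. By \eqref{dens} and \eqref{U}, $U\to-\kappa|z|^2/2$ pointwise and $|U|\lesssim1+|z|^2$. Put
\[
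\Psi_t=e^{-it(T+U+W)}\Omega,\qquad u_t=e^{-it(T_I-\kappa|z|^2/2)}u_0 .
\]
The bound on $W$ in \eqref{HT} is uniform in $M$. Energy conservation therefore gives $\la T\ra\lesssim1+\la|z|^2\ra$ in the state $\Psi_t$. Also $|\frac d{dt}\la|z|^2\ra|\lesssim1+\la T\ra$. By Gr\"onwall's inequality, $\la T\ra$ is bounded on bounded time intervals. Moreover
\[
\Big|\frac d{dt}\la\Psi_t,u_t\otimes\mathrm{FS}\ra\Big|\le
\|(U+\kappa|z|^2/2)u_t\|+\|T^{1/2}\Psi_t\|\,\la u_t,\Gamma u_t\ra^{1/2}.
\]

We claim that $\la u,\Gamma u\ra\to0$ for every fixed $u(z)$. Since $\Gamma$ is uniformly bounded, we may take $u$ smooth with compact support. Then $|y|\lesssim N^{1/4}$ on that support. By \eqref{env} and \eqref{block}, the pairs with $\ell<\varepsilon N$, $\ell>N/\varepsilon$ or $i<\varepsilon N$ contribute $O(\sqrt\varepsilon)$.

For each of the other $O(N^2)$ pairs, \eqref{wkb} writes $F_{ij}$, up to $O(N^{-3/2})$, as a sum of waves of amplitude $O(N^{-1/2})$. Their wave numbers in $z$ are of order $\sqrt{N/M}$. One integration by parts shows that the component of $F_{ij}u$ with $T_I\le N/\sqrt M$ is $o(N^{-1/2})$. On the complementary subspace $(T_I+\ell)^{-1}\le\sqrt M/N$. Each such pair thus contributes $o(N^{-2})$, which proves the claim.

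Dominated convergence gives $\|\Psi_t-u_t\otimes\mathrm{FS}\|\to0$. What remains is the known echo for a change of trap frequency \cite{Vicari}. Up to a phase,
\begin{equation}\label{scale}
u_t(z)=b^{-K/2}u_0(z/b)\,e^{i\dot b|z|^2/2b},\qquad b^2=\cos^2\nu t+\nu^{-2}\sin^2\nu t .
\end{equation}
Since $u_0$ is a Gaussian times a homogeneous polynomial of degree $K(K-1)/2$, we get $|\la u_0,u_t\ra|^2=|(b+b^{-1}-i\dot b)/2|^{-K^2}$. This equals \eqref{T4}.
\end{proof}

For repulsive light impurities, \eqref{units} gives
\[
\kappa=\sqrt{N_c/N},\qquad N_c=g_0^2\mu^3/2\pi^2 .
\]
For $N<N_c$ the limiting echo decays as $e^{-K^2\sqrt{\kappa-1}\,t}$. For $N>N_c$ it is periodic, and it approaches one as $N/N_c$ grows. The mechanism is the inversion of the trap by the mean field, familiar from impurities in condensates \cite{Mistakidis}. Theorem~\ref{light} is a limit at fixed $g_0\sqrt\mu$, so its use for a few particles is only indicative. For $\mu=6.7$ it gives $N_c\approx15g_0^2$, which suggests why the recovery is not seen with five heavy atoms.

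\begin{theorem}\label{balanced}
Fix $M$ and $g\ne0$, and let $K\asymp N$. For large $N$ and all $t\notin\pi\mathbb Z$,
\[
\LE(t)\le\frac{C(1+|t|)^2}{N^{1/3}\sin^4t}.
\]
\end{theorem}

\begin{proof}
Introduce $p_s,h_s,\rho_s$ for both species $s=1,2$. Let $V$ be the full interaction and $V_0=g\int\rho_1\rho_2$. By \eqref{sums} and \eqref{dens}, $|V_0|\asymp N^{3/2}$. The total number of excitations obeys $\mathcal N\lesssim\sqrt T$, because $n$ pairs in one species cost at least $n^2$. For normalized $X$,
\[
\la V\ra=g\int\|(p_1+h_1^\dagger)(p_2+h_2^\dagger)X\|^2dx .
\]
Since $h_sh_s^\dagger=\rho_s-h_s^\dagger h_s$, we have $\int\|h_1^\dagger h_2^\dagger X\|^2=V_0/g+O(\sqrt N\la\mathcal N\ra)$. The two mixed products have integrated squared norm $O(\sqrt N\la\mathcal N\ra)$. Grouping modes as in Lemma~\ref{form},
\[
\Big(\int\|p_1p_2X\|^2dx\Big)^{1/2}\lesssim\sum_LL^{1/4}\la\mathcal N_L\ra^{1/2}
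\lesssim N^{1/4}\la\mathcal N\ra^{1/2}+N^{-1/4}\la T\ra^{1/2}.
\]
Thus $|\la V\ra-V_0|\lesssim N\la T\ra^{1/4}+\sqrt N\la T\ra^{1/2}+\la T\ra/\sqrt N$. Young's inequality gives $\pm(V-V_0)\le T/2+CN^{4/3}$. By energy conservation, $\la T\ra\lesssim N^{4/3}$ at all times after the quench.

Let $I$ be the trap potential energy minus its initial mean. The virial identity underlying the breathing mode \cite{PR} reads here $\ddot I+4I=2T+V$, since the contact potential is homogeneous of degree $-1$. Put $f(s)=\la\Omega,e^{-iH(t-s)}Ie^{-iHs}\Omega\ra$ and $\mathcal A=\la\Omega,e^{-iHt}\Omega\ra$. Then
\[
f''+4f=V_0\mathcal A+O(N^{4/3}).
\]
Acting on $\Omega$, the operators $I$ and $\dot I$ only raise one of the top two fermions of a species by two levels, with amplitude $O(N)$. So $f(0)$, $f'(0)$ and $f(t)$ are $O(N)$. Solving the equation gives $|V_0\mathcal A|\sin^2t\lesssim(1+|t|)N^{4/3}$, which is the claim.
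\end{proof}

\section{Density profile after quench}

Return to fixed $K$, $M$ and $g$, and let $n_I$ and $n_S$ be the densities of the impurities and the sea. The evolved and initial states differ by $2\sqrt{1-\LE(t)}$ in trace norm. Energy conservation and \eqref{HT} give $\la T\ra\le C$ at all times. Equation \eqref{T2} and the estimates of Lemma~\ref{form} therefore imply
\[
\sup_t\int|n_I(x,t)-n_I(x,0)|\,dx\lesssim\sqrt{\frac{\ln N}N},\qquad
\sup_{x,t}|n_S(x,t)-\rho(x)|\lesssim1 .
\]
The second bound should be compared with the central density, which is of order $\sqrt N$. In a large sea a light impurity thus never spreads over the cloud, in contrast to the few-body evolution in \cite{NS}.

In the regime of Theorem~\ref{light}, the impurity profile is instead dilated by the factor $b(t)$ of \eqref{scale}. It breathes for $\kappa<1$ and expands exponentially for $\kappa>1$.

\section{Formation of inter-component correlations}

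Let $\hat\rho_I(t)$ be the reduced state of the impurities and $\mathcal S(t)=-\mathrm{Tr}\,\hat\rho_I\ln\hat\rho_I$, again for fixed $K$, $M$ and $g$. The weight of $\hat\rho_I$ outside $u_0$ is at most $1-\LE(t)$. Compare $\hat\rho_I$ with
\[
\hat\varrho=\Big(1-\frac1N\Big)|u_0\ra\la u_0|+\frac1N\,\frac{e^{-T_I/N}}{\mathrm{Tr}\,e^{-T_I/N}},
\qquad \mathrm{Tr}\,e^{-T_I/N}\le(2N)^K .
\]
Positivity of the relative entropy gives
\[
\mathcal S(t)\le-\mathrm{Tr}\,\hat\rho_I\ln\hat\varrho
\le-\ln(1-1/N)+(1-\LE(t))\ln\big(N(2N)^K\big)+\la T_I\ra/N .
\]
With \eqref{T2} and $\la T_I\ra\le C$ we obtain
\[
\sup_t\mathcal S(t)\le\Big(\frac{g^2K(K+1)^2}{2\pi^2}+o(1)\Big)\frac{\ln^2N}{N}.
\]
The entanglement produced by the quench therefore vanishes at large $N$ for light and heavy impurities alike, however long one waits.

\section{Conclusions}

We have obtained the large-$N$ law of the Loschmidt echo for mobile impurities of any mass in a harmonically trapped Fermi sea. The loss is of order $\ln N/N$ uniformly in time, its leading coefficient is independent of the impurity mass, and each revival leaves a fraction $1/(2K+2)$ of it unrecovered. The few-body ordering of stability changes at large $N$: heavy impurities remain the most stable, light ones follow with $\mu$ times the loss, and balanced mixtures become orthogonal to their initial state at generic times.

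These statements are asymptotic, and we have not made the error terms explicit. They do not contradict the few-body results of \cite{NS}. It remains open to find the exact constant in the all-time bound, to determine the true decay rate for balanced mixtures, and to describe the crossover when $K$ or $g$ grows with $N$.

\end{document}
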